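# A short proof of the optimal rate in the hidden Markov sub-Gaussian mixture, with full adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan and Ndaoud proved that the center of a two-component sub-Gaussian mixture with Markov labels can be estimated at the local minimax rate when the flip probability $\delta$ is known. For unknown $\delta$ they obtained a slower local rate. We give one short, elementary proof that covers both settings. A single selection rule replaces their pilot estimator and their two rounds of Lepski's method, and we analyse it by comparing two block lengths. The argument also proves more: the known-$\delta$ rate is attained without knowing $\delta$, at the confidence level of their adaptive theorems.

## 1. The problem and previous results

Let $1\le d\le n$. We observe
$$Y_i=\eta_i\theta+\xi_i\in\mathbb R^d,\qquad i=1,\dots,n.$$
The labels $\eta_i\in\{-1,1\}$ form a stationary symmetric Markov chain with flip probability $\delta\in[0,1/2]$. The $\xi_i$ are i.i.d., centered and independent of the labels. They satisfy $\mathbb E\,\xi_i\xi_i^\top=I$ and $\mathbb E e^{\langle v,\xi_i\rangle}\le e^{\|v\|^2/2}$ for all $v$. The loss is
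$$L(u,\theta)=\min\{\|u-\theta\|,\|u+\theta\|\}.$$

For matrices, $\|\cdot\|$ is the operator norm. The symbols $\lesssim$ and $\asymp$ hide absolute constants. Put
$$t=\|\theta\|,\qquad \Theta=\theta\theta^\top,\qquad \varepsilon=\sqrt{d/n},\qquad J=1+\lfloor\log_2(n/d)\rfloor,$$
and, reading division by zero as $+\infty$,
$$\phi=\varepsilon^2+\min\Big\{\varepsilon\sqrt\delta,\ \frac{\varepsilon^2\delta}{t^2}\Big\}.$$
Within a factor of 2, this is the three-regime rate of [KN]. That rate is $\varepsilon\sqrt\delta+\varepsilon^2$ for $t^2\le\varepsilon\sqrt\delta\vee\varepsilon^2$, it is $\varepsilon^2$ for $t^2\ge\delta\vee\varepsilon^2$, and it is $\varepsilon^2\delta/t^2$ in between. In particular, $\phi$ never exceeds the global rate $\sqrt{\delta d/n}+d/n$.

Zhang and Weinberger [ZW] introduced the block spectral estimator for this model. For Gaussian noise they identified the rate and proved the minimax lower bound, up to a logarithmic factor. The best upper bounds I know are those of Karagulyan and Ndaoud [KN], who write $\log(n/d)$ in place of $J$.

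* **Known $\delta$ and $t$** (their Proposition 3). The estimator with $\ell^*=(d\vee\lceil n(\delta\vee t^2)\rceil)\wedge n$ blocks has $L^2\lesssim\phi$ with probability $1-c_1e^{-c_0d}$.
* **Known $\delta$** (Theorem 8). A two-stage estimator has $L^2\lesssim\phi$ with probability $1-c_1Je^{-c_0d}$.
* **Neither known** (Theorems 13 and 14). For $t\le1$, two rounds of Lepski's method give, with probability $1-c_1Je^{-c_0d}$,
$$L^2\lesssim\varepsilon^2+\min\Big\{\varepsilon\sqrt\delta,\ \frac{\varepsilon^2\ell^{**}}{nt^2}\Big\},\qquad \ell^{**}=\Big(d\vee\Big\lceil n\big(\delta\vee t^2\vee(\delta t^2/\varepsilon)^{2/3}\big)\Big\rceil\Big)\wedge n.\tag{1}$$

They ask whether a fully adaptive estimator can attain $\phi$, and conjecture that the adaptive rates are different. Later work treats time-inhomogeneous chains [EZW] and recovery of the labels [KdN]. I know of no other proof of the three results above.

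## 2. The theorem

Cut the sample into $m=\lfloor n/k\rfloor$ consecutive blocks of length $k$, discarding any remainder. Write $\bar Y_j,\bar\eta_j,\bar\xi_j$ for the averages over block $j$, and set
$$S_k=\frac1m\sum_{j=1}^m\bar Y_j\bar Y_j^\top-\frac Ik,\qquad g_k(\gamma)=\frac1{k^2}\sum_{a,b=1}^k(1-2\gamma)^{|a-b|},\qquad \tau_k=\frac{\varepsilon}{\sqrt k}.$$
Since $\mathbb E\,\eta_a\eta_b=(1-2\delta)^{|a-b|}$, we have $\mathbb E\,\bar\eta_j^2=g_k(\delta)$ and $\mathbb ES_k=g_k(\delta)\Theta$. Note that $g_1\equiv1$.

For a symmetric matrix $M$ with top eigenvalue $\lambda$ and a corresponding unit eigenvector $v$, let $R(M)=\sqrt{\lambda_+}\,v$. The estimator of [ZW] and [KN] with $\ell$ blocks is
$$\hat\theta(\ell)=R\big(S_k/g_k(\delta)\big),\qquad k=\lfloor n/\ell\rfloor .$$
Those papers assume for convenience that $\ell$ divides $n$.

**The adaptive estimator.** Let $\mathcal K$ be the set of the $J$ powers of two in $[1,n/d]$. Consider the pairs $(K,\gamma)$ with
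$$K\in\mathcal K,\qquad \gamma\in\{0,\tfrac1n,\tfrac2n,\dots\},\qquad \gamma\le\tfrac1{8K}.$$
Say that $(K,\gamma)$ *fits* if the matrix $M=S_K/g_K(\gamma)$ satisfies
$$\|S_k-g_k(\gamma)M\|\le450\,\tau_k\qquad\text{for all }k\in\mathcal K\text{ with }k\le K.\tag{2}$$
The pair $(1,0)$ always fits. Take a fitting pair $(\hat K,\hat\gamma)$ with $\hat K$ as large as possible, breaking ties by the smallest $\gamma$. Set
$$\hat M=S_{\hat K}/g_{\hat K}(\hat\gamma),\qquad \hat\theta=R(\hat M).$$
This is the same block estimator, with both parameters chosen from the data. There are $O(n)$ pairs to test, so it runs in polynomial time.

**Theorem.** *There is an absolute constant $C$ such that, for all $d\le n$, $\theta\in\mathbb R^d$ and $\delta\in[0,1/2]$:*

**(a)** *$L^2(\hat\theta(\ell^*),\theta)\le C\phi$ with probability at least $1-e^{-d}$;*

**(b)** *$L^2(\hat\theta,\theta)\le C\phi$ with probability at least $1-Je^{-d}$.*

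### What is new

*The statement.* Part (a) is Proposition 3 of [KN]. Part (b) gives the guarantees of their Theorems 8, 13 and 14 with one estimator, because $\ell^{**}\ge n\delta$. It needs neither knowledge of $\delta$ nor the restriction $t\le1$. It also improves (1): at $t^2=\delta=\sqrt{d/n}$, the bound (1) has order $(d/n)^{5/6}$, whereas $\phi\asymp d/n$.

Part (b) therefore answers the question of [KN] at the confidence level of their adaptive theorems. Their Definition 1 asks for failure probability $c_1e^{-c_0d}$, with no factor $J$. Part (b) meets that stricter requirement when $d\ge2\log J$. I do not claim it for smaller $d$.

*The proof.* In [KN], adaptation to $t$ needs a pilot estimator, two results about that pilot, and a four-case analysis. Adaptation to $\delta$ needs a second, biased family of estimators, a new optimisation over six regimes, a surrogate risk bound, and two Lepski arguments. Here all of this is replaced by Lemma 3 and the short argument in Section 4.

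The proof also does without the Weyl, Davis–Kahan, Hoeffding and Hanson–Wright inequalities and the covariance estimation theorem. Its only outside ingredient is the following standard fact [V, Lemmas 5.2 and 5.4].

> **Net fact.** There is a set $\mathcal N$ of at most $9^d$ unit vectors such that $\|E\|\le2\max_{v\in\mathcal N}|v^\top Ev|$ for every symmetric $d\times d$ matrix $E$.

Two ideas account for the saving. First, we estimate the matrix $\Theta$, for which the three regimes merge into the single error bound
$$\varepsilon\sqrt h,\qquad\text{where }h=t^2+\delta+\varepsilon^2.$$
Second, we never show that $\hat\gamma$ is close to $\delta$. Any $\gamma$ that fits the data at two consecutive block lengths removes the bias well enough.

*Credit.* The selection rule is a variant of Lepski's method [L], in the spirit of the intersection of confidence intervals of [GN], with a nuisance parameter fitted as well. Lemma 1 is the usual net and Bernstein argument in martingale form. Lemma 2 is the usual basic inequality of least squares. The cancellation in Lemma 3 is a form of Richardson extrapolation.

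## 3. Three lemmas

**Lemma 1 (concentration).** *For each integer $1\le k\le n/d$, with probability at least $1-e^{-d}$,*
$$\|S_k-g_k(\delta)\Theta\|\le70\,\tau_k\big(1+t\sqrt k+kt^2\,\mathbf 1_{k>1}\big).$$

*Proof.* Fix a unit vector $v$. Put $a=\langle v,\theta\rangle$ and $W_j=\sqrt k\,\langle v,\bar\xi_j\rangle$. Then $v^\top(S_k-g_k(\delta)\Theta)v=\frac1m\sum_jD_j$, where
$$D_j=\frac{W_j^2-1}{k}+\frac{2a\bar\eta_jW_j}{\sqrt k}+a^2\big(\bar\eta_j^2-g_k(\delta)\big).$$

Let $\mathcal F_j$ be generated by the labels and noise in the first $j$ blocks. The variable $\bar\eta_j^2$ depends only on the flips inside block $j$, so it is independent of $\mathcal F_{j-1}$. The variable $W_j$ has mean 0 and variance 1, and is independent of $(\mathcal F_{j-1},\eta)$. Hence $\mathbb E[D_j\mid\mathcal F_{j-1}]=0$.

The last term of $D_j$ vanishes when $k=1$, so
$$|D_j|\le b\,(1+W_j^2),\qquad b=\tfrac1k\big(1+t\sqrt k+kt^2\mathbf 1_{k>1}\big).$$
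We have $\mathbb Ee^{sW_j}\le e^{s^2/2}$ for all $s$. With $G$ an independent standard normal variable, this gives
$$\mathbb Ee^{W_j^2/4}=\mathbb Ee^{GW_j/\sqrt2}\le\mathbb Ee^{G^2/4}=\sqrt2 .$$
Thus $Z_j=D_j/(4b)$ satisfies $\mathbb E[e^{|Z_j|}\mid\mathcal F_{j-1}]\le e^{1/4}\sqrt2<2$. For $|\lambda|\le1$, the power series gives $e^{\lambda z}\le1+\lambda z+\lambda^2e^{|z|}$. Therefore $\mathbb E[e^{\lambda Z_j}\mid\mathcal F_{j-1}]\le e^{2\lambda^2}$.

Since $m\ge d$, we may take $\lambda=\pm\sqrt{d/m}$. Iterating over $j$ and applying Markov's inequality,
$$\mathbb P\Big(\Big|\sum_jZ_j\Big|>6\sqrt{md}\Big)\le2e^{2d-6d}.$$
By the net fact, $\|S_k-g_k(\delta)\Theta\|\le48\,b\sqrt{d/m}$ outside an event of probability at most $2\cdot9^de^{-4d}\le e^{-d}$. Finally, $m\ge n/(2k)$ and $48\sqrt2<70$. ∎

**Lemma 2 (from matrices to vectors).** *Let $M$ be symmetric with $\|M-\Theta\|\le r$. Put $u=R(M)$ and $L=L(u,\theta)$. Then*
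$$L\,(L\vee t)\le\|u-\theta\|\,\|u+\theta\|\le4r.\tag{3}$$
*In particular, $r\lesssim\varepsilon\sqrt h$ implies $L^2\lesssim\phi$.*

*Proof.* Let $p=\|u-\theta\|\,\|u+\theta\|$. The smaller factor is $L$, and the two factors sum to at least $2t$. This gives the first inequality.

The vector $u$ minimises $\|M-ww^\top\|_F^2=\|M\|_F^2-2w^\top Mw+\|w\|^4$ over $w$. Comparing with $w=\theta$ and writing $\Delta=uu^\top-\Theta$, we get
$$\|\Delta\|_F^2\le2\langle M-\Theta,\Delta\rangle=2(u-\theta)^\top(M-\Theta)(u+\theta)\le2rp.$$
Also
$$p^2=(\|u\|^2+t^2)^2-4\langle u,\theta\rangle^2\le2\|u\|^4+2t^4-4\langle u,\theta\rangle^2=2\|\Delta\|_F^2 .$$
Hence $p\le4r$.

For the last claim, (3) gives $L(L\vee t)\le B\varepsilon(t+\varepsilon+\sqrt\delta)$ for a constant $B\ge1$. If $L\le4B\varepsilon$, we are done. Otherwise $B\varepsilon(t+\varepsilon)\le\frac12L(L\vee t)$, so $L(L\vee t)\le2B\varepsilon\sqrt\delta$. This yields both $L^2\lesssim\varepsilon\sqrt\delta$ and $L^2\lesssim\varepsilon^2\delta/t^2$. ∎

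Next, differentiate $g_k$ term by term. Bernoulli's inequality and the identity $\sum_{a,b}|a-b|=(k^3-k)/3$ give, on $[0,1/2]$,
$$(1-2k\gamma)\,\mu_k\le-g_k'(\gamma)\le\mu_k,\qquad \mu_k=\tfrac23\big(k-\tfrac1k\big).\tag{4}$$
Moreover $g_k$ is nonincreasing and $g_k(0)=1$. So $g_k$ is $k$-Lipschitz, and
$$1-\tfrac23k\gamma\le g_k(\gamma)\le1.\tag{5}$$

**Lemma 3 (two block lengths determine $\Theta$).** *Let $K\ge2$ be even, and let $\gamma,\delta\in[0,\frac1{8K}]$. For any matrix $M$, put $E_k=g_k(\gamma)M-g_k(\delta)\Theta$. Then*
$$\|M-\Theta\|\le4\big(\|E_{K/2}\|+\|E_K\|\big).$$

*Proof.* On $[0,\frac1{8K}]$, (4) gives
$$0\le-g_{K/2}'\le\mu_{K/2}\le\tfrac12\mu_K\le-\tfrac23\,g_K'.$$
Integrating between $\gamma$ and $\delta$, we find $\alpha\in[0,\frac23]$ such that
$$g_{K/2}(\gamma)-g_{K/2}(\delta)=\alpha\big(g_K(\gamma)-g_K(\delta)\big).$$
Now $E_k=g_k(\gamma)(M-\Theta)+(g_k(\gamma)-g_k(\delta))\Theta$. The second terms therefore cancel in the combination
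$$E_{K/2}-\alpha E_K=\big(g_{K/2}(\gamma)-\alpha g_K(\gamma)\big)(M-\Theta).$$
By (5), the scalar factor is at least $\frac{11}{12}-\frac23=\frac14$. ∎

## 4. Proof of the theorem

By Lemma 2, it suffices in each part to show that the matrix passed to $R$ is within $O(\varepsilon\sqrt h)$ of $\Theta$.

**(a)** We have $d\vee n\delta\le\ell^*\le nh$, and either $\ell^*=n$ or $\ell^*\ge nt^2$. So $k=\lfloor n/\ell^*\rfloor$ satisfies $k\le n/d$, $k\delta\le1$ and $1/k\le2h$, and either $k=1$ or $kt^2\le1$. By (5), $g_k(\delta)\ge1/3$. Lemma 1 now gives, with probability at least $1-e^{-d}$,
$$\|S_k/g_k(\delta)-\Theta\|\le210\,(2\tau_k+\varepsilon t)\lesssim\varepsilon\sqrt h .$$

**(b)** Work on the event that the bound of Lemma 1 holds for every $k\in\mathcal K$. It has probability at least $1-Je^{-d}$.

If $h>1/16$, then (2) and Lemma 1 at $k=1$ already give
$$\|\hat M-\Theta\|\le450\varepsilon+70\varepsilon(1+t)\lesssim\varepsilon\sqrt h.$$

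Otherwise, let $K$ be the power of two with $\frac1{16}<Kh\le\frac18$. Then $K\ge2$, $K\in\mathcal K$, $\delta\le\frac1{8K}$ and $Kt^2\le1$. Lemma 1 gives
$$\|S_k-g_k(\delta)\Theta\|\le210\,\tau_k\qquad(k\in\mathcal K,\ k\le K).\tag{6}$$

*Some pair fits at length $K$.* Let $\gamma=\lfloor n\delta\rfloor/n$. For $k\le K$,
$$|g_k(\gamma)-g_k(\delta)|\,t^2\le kt^2/n\le\varepsilon^2\le\tau_k.$$
So by (6), the matrix $F_k=S_k-g_k(\gamma)\Theta$ has norm at most $211\tau_k$. By (5),
$$\Big\|S_k-\frac{g_k(\gamma)}{g_K(\gamma)}S_K\Big\|=\Big\|F_k-\frac{g_k(\gamma)}{g_K(\gamma)}F_K\Big\|\le211\Big(1+\frac{12}{11}\Big)\tau_k\le450\,\tau_k .$$
Thus $(K,\gamma)$ fits. It follows that $\hat K\ge K$, and hence $\hat\gamma\le\frac1{8K}$.

*The selected pair is accurate.* By (2) and (6),
$$\|g_k(\hat\gamma)\hat M-g_k(\delta)\Theta\|\le660\,\tau_k\qquad\text{for }k=K/2\text{ and }k=K.$$
Lemma 3 gives $\|\hat M-\Theta\|\lesssim\tau_K\le4\varepsilon\sqrt h$. ∎

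## Appendix. The other estimators of [KN]

The proof of the theorem is complete and does not use this appendix. However, [KN] state their results for particular estimators. We show here that Lemmas 1 and 2 also give those statements for the original estimators.

We first record a crude bound. Let $q=\frac1m\sum_j\bar\eta_j^2$, and let $\sigma$ be the norm of the matrix with columns $\bar Y_j/\sqrt m$. Then $\|\hat\theta(\ell)\|^2=(\sigma^2-1/k)_+/g_k(\delta)$. Lemma 1 with $\theta=0$ gives $\|\frac1m\sum_j\bar\xi_j\bar\xi_j^\top\|\lesssim1/k+\varepsilon^2$. (If $m<d$, first append $d-m$ independent noise blocks, which only increases the sum.) By the triangle inequality, with probability at least $1-e^{-d}$,
$$\big|\sigma-t\sqrt q\big|^2\lesssim1/k+\varepsilon^2.\tag{7}$$

### A.1. A fixed number of blocks ([KN], Theorem 2)

For every $\ell\le n$, with probability at least $1-e^{-d}$,
$$L(\hat\theta(\ell),\theta)\lesssim\frac1{g_k(\delta)}\Big(t\sqrt{d/\ell}+\varepsilon+\frac{\tau_k}{t}\Big).$$
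For $\ell\ge d$, combine Lemma 1 with the bound $L\le4r/t$ from (3). For $\ell<d$, (7) gives $L\le\|\hat\theta(\ell)\|+t\lesssim(t+\varepsilon)/g_k(\delta)$, which is enough. For $\ell=n$ and $t\ge1$, Lemma 1 and (3) give the sharper bound $L\lesssim\varepsilon$.

### A.2. The two-stage estimator ([KN], Theorem 8)

Let $\hat s=\|\hat\theta(d\vee\lceil n\delta\rceil)\|$. Let $\hat\ell$ be $\ell^*$ with $t$ replaced by $\hat s$, rounded up to the grid $\{2^id\wedge n\}$. The proof in [KN] also rounds to this grid.

For the pilot, $1/k\asymp\delta+\varepsilon^2$, and the $\bar\eta_j^2\in[0,1]$ are i.i.d. with mean at least $1/3$. Hoeffding's inequality gives $q\ge1/6$ with probability at least $1-e^{-d/18}$. Then (7) yields $\hat s^2+\delta+\varepsilon^2\asymp h$.

Hence $(cnh)\wedge n\le\hat\ell\le Cnh$ for absolute constants $c,C>0$, and $\hat\ell\ge d\vee n\delta$. Only $O(1)$ grid points satisfy these conditions, and the proof of (a) applies to each, with different constants. So $L^2(\hat\theta(\hat\ell),\theta)\lesssim\phi$ with probability $1-O(e^{-d/18})$. The factor $J$ is not needed here.

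### A.3. The Lepski estimators ([KN], Theorems 13 and 14)

Assume $t\le1$. For $0\le i<J$, put
$$\ell_i=2^id,\qquad k_i=\lfloor n/\ell_i\rfloor,\qquad u_i=R(S_{k_i}),\qquad r_i=\sqrt{d\ell_i}/n\asymp\tau_{k_i}.$$
Let $\psi(r,s)=r\wedge(r^2/s^2)\asymp r^2/(r+s^2)$. Each of the two rules selects the least $i$ such that
$$L^2(u_j,u_{j-1})\le A\,\psi(r_j,s_j)\qquad\text{for all }j>i,$$
where $A$ is a large constant. The first rule uses $s_j=\|u_j\|$ and selects $i_1$. The second uses $s_j=s:=\|u_{i_1}\|$ and selects $i_2$.

Work on the event that Lemma 1 holds for all $k_i$, which has probability at least $1-Je^{-d}$. Let $i_*$ be the least index with $\ell_i\ge\ell^{**}$, or the last index if there is none. Put $r=r_{i_*}\asymp\sqrt{d\ell^{**}}/n$.

*Both rules select an index at most $i_*$.* For $i\ge i_*$, the definition of $\ell^{**}$ shows that either $k_i=1$, or $k_it^2\le1$ and $k_i\delta t^2\le r_i$. Lemma 1 and (5) then give $\|S_{k_i}-\Theta\|\lesssim r_i$. By (3), $L^2(u_i,\theta)\lesssim\psi(r_i,t)$.

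Lemma 1 also gives $\|u_i\|^2\le\|S_{k_i}\|\lesssim t^2+r_i$ for every $i$. So for large $A$, the first rule passes every test with $j>i_*$, and $i_1\le i_*$. Then $s^2\lesssim t^2+r$, so likewise $i_2\le i_*$.

*Telescoping.* The quantity $p(u,v)=\|u-v\|\,\|u+v\|$ is the nuclear norm of $uu^\top-vv^\top$, so it obeys the triangle inequality. With $L_j=L(u_j,u_{j-1})$, a passed test of the first rule gives
$$p(u_j,u_{j-1})\le L_j(L_j+2\|u_j\|)\lesssim r_j.$$
Summing this geometric series over $i_1<j\le i_*$ and using (3) gives $p(u_{i_1},\theta)\lesssim r$. Hence $L^2(u_{i_1},\theta)\lesssim\psi(r,t)$ and $|s^2-t^2|\lesssim r$. Summing the $L_j$ for the second rule in the same way gives
$$L^2(u_{i_2},\theta)\lesssim\psi(r,s)+\psi(r,t)\lesssim\psi(r,t).$$

*The rate.* We have $\psi(r,t)\le r^2/t^2\asymp\varepsilon^2\ell^{**}/(nt^2)$. With $\beta=\varepsilon\sqrt\delta+\varepsilon^2$, we also have
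$$r^2\lesssim\varepsilon^2h+(\varepsilon^2\delta t^2)^{2/3}\lesssim\beta(\beta+t^2),$$
so $\psi(r,t)\lesssim\beta$. This proves (1) for both estimators. In particular, the second round of Lepski's method is not needed to obtain (1).
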